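\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\newcommand{\Fs}{\mathcal{F}^{\rm ss}}
\newcommand{\Fu}{\mathcal{F}^{\rm uu}}
\newcommand{\Es}{E^{\rm ss}}
\newcommand{\Ec}{E^{\rm c}}
\newcommand{\Eu}{E^{\rm uu}}
\newcommand{\chic}{\chi^{\rm c}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximation of ergodic measures without blenders]{Weak$\ast$ and entropy approximation\\ of ergodic measures without blenders}
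\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider partially hyperbolic $C^1$-diffeomorphisms with one-dimensional center and minimal strong foliations. We prove a dichotomy: either the center is topologically neutral, and then no ergodic measure is hyperbolic, or every ergodic measure is approximated in the weak$\ast$ topology and in entropy by basic sets. No blender, robustness, or genericity is assumed. When both indices occur, a nonhyperbolic ergodic measure is approximated by basic sets of both indices unless it is topologically hyperbolic. This exception disappears under a condition that is implied by the presence of blenders, and an example shows that for step skew-products it cannot be removed in general. We deduce that every diffeomorphism under consideration is a continuity point of the topological entropy and has ergodic measures of all intermediate entropies.
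\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. We study $C^1$-diffeo\-mor\-phisms $f$ of $M$ under the following hypotheses.
\begin{itemize}
\item[(H1)] There is a partially hyperbolic splitting $TM=\Es\oplus\Ec\oplus\Eu$ into nonzero bundles, where $Df$ contracts $\Es$, expands $\Eu$, and $\dim\Ec=1$.
\item[(H2)] The strong foliations $\Fs$ and $\Fu$, tangent to $\Es$ and $\Eu$ (see \cite{HPS}), are \emph{minimal}: all their leaves are dense.
\end{itemize}
Hypothesis (H1) is in force in Sections 1--6. We require (H2) only for $f$ itself, and not for nearby maps. It is a common property: by Crovisier and Potrie \cite{CP}, within a $C^1$-open and dense set of diffeomorphisms with (H1), those without a proper trapping region are Anosov or satisfy (H2).

For an invariant probability measure $\mu$, we write $h(\mu)$ for its entropy and
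\[
\chic(\mu)=\int\varphi\,d\mu,\qquad\text{where}\quad \varphi(x)=\log\|Df|_{\Ec_x}\|,
\]
for its central exponent. An ergodic measure is \emph{hyperbolic} if $\chic(\mu)\ne0$. A \emph{basic set} is a transitive, locally maximal, compact hyperbolic set, possibly a periodic orbit. It is \emph{central expanding} or \emph{central contracting} according to the behavior of $\Ec$ on it. We metrize the weak$\ast$ topology by
\[
D(\mu,\nu)=\sup\Big\{\int\psi\,d\mu-\int\psi\,d\nu\colon \psi\text{ is $1$-Lipschitz}\Big\}.
\]

\begin{definition}[Approximation by basic sets]
An invariant measure $\mu$ is \emph{approximated by basic sets} if for every $\eps>0$ there is a basic set $\Gamma$ such that $|\htop(f,\Gamma)-h(\mu)|<\eps$ and $D(\nu,\mu)<\eps$ for every invariant measure $\nu$ supported on $\Gamma$.
\end{definition}

For hyperbolic ergodic measures this property goes back to Katok \cite{Kat}; see \cite{Cro11,Gel} for the dominated $C^1$ setting. D\'iaz, Gelfert, and Santiago \cite{DGS} proved it for nonhyperbolic ergodic measures, with basic sets of both types, assuming (H2) and the existence of a stable and an unstable blender-horseshoe. Yang and Zhang \cite{YZ} obtained such a result independently. The blenders come from perturbations, so these theorems apply to an open and dense subset of the robustly nonhyperbolic maps with robustly minimal foliations.

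We determine exactly which maps with (H1)--(H2) have the approximation property for all ergodic measures. A \emph{center curve} is a compact $C^1$-immersed arc $\sigma$ tangent to $\Ec$, and $|\sigma|$ is its length. The center of $f$ is \emph{Lyapunov stable} if for every $\delta>0$ there is $r>0$ such that $|\sigma|\le r$ implies $|f^n(\sigma)|\le\delta$ for all $n\ge0$. It is \emph{topologically neutral} if it is Lyapunov stable for both $f$ and $f^{-1}$.

\begin{mtheorem}[Dichotomy]\label{t.dichotomy}
If $f$ satisfies {\rm(H1)--(H2)}, then exactly one of the following holds.
\begin{itemize}
\item[(a)] The center is topologically neutral, and no ergodic measure is hyperbolic.
\item[(b)] Every ergodic measure is approximated by basic sets.
\end{itemize}
\end{mtheorem}

Thus a single hyperbolic ergodic measure, which is clearly necessary for (b), is also sufficient.

\begin{remark}[The neutral case]
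Case (a) occurs for time-one maps of geodesic flows in negative curvature. It is rigid: Bonatti and Zhang \cite{BZ20} show that a transitive map with topologically neutral center preserves a continuous metric along center leaves. In dimension three, up to finite lifts and iterates, such a map is conjugate to a rotation extension of an Anosov map or to the time-one map of a topological Anosov flow.
\end{remark}

We next describe the type of the basic sets. Let
\[
w_n(x,r)=\sup\{|f^n(\sigma)|\colon \sigma\text{ is a center curve},\ x\in\sigma,\ |\sigma|\le r\}
\]
and
\[
\cS(f)=\{x\colon w_n(x,r)\to0\text{ as }n\to\infty\text{, for some }r>0\}.
\]
An ergodic measure $\mu$ is \emph{topologically contracting} if $\mu(\cS(f))=1$, and \emph{topologically expanding} if $\mu(\cS(f^{-1}))=1$. In either case we call it \emph{topologically hyperbolic}. Such a measure may have exponent zero: think of a fixed point with central dynamics $t\mapsto t-t^3$. We also use a qualitative form of the ``some hyperbolicity'' property of Pujals and Sambarino \cite{PS}.
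\begin{itemize}
\item[(SH)] Every disk of dimension $\dim\Eu$ in a leaf of $\Fu$ contains a point $y$ with $\limsup_{n\to\infty}\frac1n\log\|Df^n|_{\Ec_y}\|>0$.
\end{itemize}
The next result needs only one minimal foliation, and does not require ergodicity.

\begin{mtheorem}[Approximation with prescribed index]\label{t.index}
Assume that $f$ satisfies {\rm(H1)}, that $\Fs$ is minimal, and that some ergodic measure has positive central exponent. An invariant measure $\mu$ is approximated by central expanding basic sets in each of the following cases:
\begin{itemize}
\item[(1)] $\mu(\cS(f))=0$;
\item[(2)] $f$ satisfies {\rm(SH)} and almost every ergodic component of $\mu$ has nonnegative central exponent.
\end{itemize}
\end{mtheorem}

Applying this to $f$ and to $f^{-1}$ gives the following.

\begin{mcorollary}[Approximation with both indices]\label{c.both}
Assume that $f$ satisfies {\rm(H1)--(H2)} and has ergodic measures with central exponents of both signs. Every nonhyperbolic ergodic measure that is not topologically hyperbolic is approximated both by central expanding and by central contracting basic sets. If $f$ and $f^{-1}$ satisfy {\rm(SH)}, this holds for every nonhyperbolic ergodic measure.
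\end{mcorollary}

\begin{remark}[Blenders imply (SH)]\label{r.blender}
Suppose that $\Fu$ is minimal and that an iterate of $f$ has an unstable blender-horseshoe. Then every strong unstable disk has an iterate that crosses the superposition region, and so meets the stable set of the blender; see \cite[Section 2]{DGS}. Hence (SH) holds, and Corollary~\ref{c.both} contains the main theorem of \cite{DGS}.
\end{remark}

The following consequence covers both cases of the dichotomy.

\begin{mcorollary}[Entropy]\label{c.entropy}
If $f$ satisfies {\rm(H1)--(H2)}, then the topological entropy is continuous at $f$ in the $C^1$-topology, and every number in $[0,\htop(f))$ is the entropy of an ergodic measure. In case {\rm(b)}, moreover, $\htop(f)$ is the supremum of the entropies of hyperbolic ergodic measures, and every ergodic measure is a weak$\ast$ limit of hyperbolic periodic measures.
\end{mcorollary}

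This confirms, under (H2), the conjecture of Saghin and Yang \cite{SY} on the continuity of entropy and Katok's conjecture on intermediate entropies. See \cite{Zha} for the history of both.

One would like to remove the exception in Corollary~\ref{c.both}. This is impossible for step skew-products, the setting in which D\'iaz, Gelfert, and Rams \cite{DGR} first proved such approximation results. There, the counterpart of (H2) is the minimality of the fiber maps in both time directions.

\begin{mtheorem}[A measure with no expanding approximation]\label{t.example}
There are $C^\infty$ circle diffeomorphisms $f_1,\dots,f_k$ such that the skew-product $F(\xi,x)=({\rm shift}(\xi),f_{\xi_0}(x))$ on $\{1,\dots,k\}^\bZ\times\mathbb S^1$ has the following properties.
\begin{itemize}
\item[1.] The semigroups generated by the $f_i$ and by the $f_i^{-1}$ act minimally.
\item[2.] There are ergodic measures with fiber exponents of both signs.
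\item[3.] There is a fixed point with fiber exponent zero whose Dirac measure is not a weak$\ast$ limit of ergodic measures with positive fiber exponent.
\end{itemize}
\end{mtheorem}

\begin{remark}[What remains open]
We do not know whether a diffeomorphism as in Corollary~\ref{c.both} can have a nonhyperbolic ergodic measure that is approximated by basic sets of one index only. Such a measure would be topologically hyperbolic, and (SH) would fail for $f$ or for $f^{-1}$. The example above uses that the shift space is totally disconnected.
\end{remark}

\subsection{Previous approaches}
The arguments in \cite{DGR,DGS,YZ} follow a typical orbit for a prescribed time $n$. To control distortion, they carry along a center curve that is exponentially short in $n$, and afterwards a blender restores its size. Bonatti and Zhang \cite{BZ19} use blenders in a similar way to obtain periodic approximation. Blenders also underlie the later work on the entropy spectrum in \cite{DGZ,DGRZ}.

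The closest result without blenders is due to Zhang \cite{Zha}. He obtains approximation by central expanding basic sets when $\Fs$ is minimal and $f$ is mostly expanding, meaning that every measure satisfying the entropy formula along $\Fu$ has positive central exponent. By \cite{CYZ}, this hypothesis implies (SH). Case (2) of Theorem~\ref{t.index} extends these results by the same general scheme. The main novelty lies in case (1) and in Theorem~\ref{t.dichotomy}, where no mechanism for expanding short curves is assumed.

\subsection{Idea of the proof}
We do not prescribe the time $n$. We wait until some center curve through a typical point has a definite length, all its earlier iterates being small. Such times may have density zero, but a Borel--Cantelli argument shows that they still detect all the entropy. If they do not exist, the measure is topologically contracting, and then they exist for $f^{-1}$. Sorting the dynamics by the behavior of short center curves is in the spirit of Crovisier's central models \cite{Cro10}.

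A center curve of definite length can be connected in bounded time to an expanding periodic point, by minimality of $\Fs$. A short stay near that point makes the orbit segment hyperbolic. As in \cite{BZ19,YZ}, we then use the shadowing lemma of Liao and Gan.

The periodic point also has to be found. We obtain it from the mere failure of Lyapunov stability, by a halving argument modeled on the classical ping-pong argument for groups acting on the circle. Nowhere do we need dynamical coherence.

\subsection*{Organization of the paper}
Section~\ref{s.prelim} collects the geometric tools. In Section~\ref{s.positive}, we pass from Lyapunov instability to a positive exponent. Section~\ref{s.skeleton} selects the orbit segments, and Section~\ref{s.basic} assembles them into basic sets, proving Theorem~\ref{t.index}. Theorem~\ref{t.dichotomy} and Corollary~\ref{c.entropy} are proved in Section~\ref{s.dichotomy}, and Theorem~\ref{t.example} in Section~\ref{s.example}.

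\section{Center curves and shadowing}\label{s.prelim}

\subsection{Notation and distortion}
Our statements do not depend on the metric. By \cite{Gou}, we may assume that there is $\lambda\in(0,1)$ such that unit vectors $v^{\rm ss},v^{\rm c},v^{\rm uu}$ of the three bundles at any point satisfy
\[
\|Df v^{\rm ss}\|\le\lambda\min\{1,\|Df v^{\rm c}\|\},\qquad
\max\{1,\|Df v^{\rm c}\|\}\le\lambda\|Df v^{\rm uu}\|.
\]
We rescale so that $M$ has diameter at most $1$. We denote by $\Fs(x,r)$ the closed ball of radius $r$ about $x$ in its leaf, and by $\Fs(A,r)$ the union of these balls over $x\in A$. The same notation is used for $\Fu$. If a foliation is minimal, then by compactness, for every $r>0$ all its balls of some radius $R$ are $r$-dense in $M$.

Put
\[
\varphi_n=\sum_{j=0}^{n-1}\varphi\circ f^j,\qquad \Phi=\max|\varphi|,\qquad
\omega(r)=\max_{d(x,y)\le r}|\varphi(x)-\varphi(y)|.
\]
By Peano's theorem, center curves of any length pass through every point. If $\sigma$ is a center curve, $x\in\sigma$, and $|f^j(\sigma)|\le\delta$ for $0\le j<n$, then
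\begin{equation}\label{e.dist}
\Big|\log\frac{|f^n(\sigma)|}{|\sigma|}-\varphi_n(x)\Big|\le n\,\omega(\delta).
\end{equation}
Since $\Ec$ is uniformly continuous, there is $\delta_0>0$ such that every center curve $\sigma$ with $|\sigma|\le\delta_0$ is embedded and has endpoints at distance at least $|\sigma|/2$.

Let $\cE_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$. The metric $D$ is convex, and
\begin{equation}\label{e.emp}
\begin{aligned}
D(\cE_n(x),\cE_n(y))&\le\max_{0\le j<n}d(f^j(x),f^j(y)),\\
D(\cE_N(x),\cE_n(f^t(x)))&\le (N-n)/N\qquad\text{if }0\le t\le N-n.
\end{aligned}
\end{equation}

\subsection{Transport of center curves}
We use the weak integrability result of Brin, Burago, and Ivanov \cite[Proposition 3.4]{BBI}; see also \cite{DGZ} for its use in our setting. \emph{The leaves of $\Fu$ through the interior points of a center curve form an immersed $C^1$-submanifold tangent to $\Ec\oplus\Eu$. Likewise, the leaves of $\Fs$ through these points form one tangent to $\Es\oplus\Ec$.}

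\begin{lemma}[Transport]\label{l.transport}
Assume that $\Fs$ is minimal. For all $\eta,r>0$ there are $R,\ell>0$ with the following property. Given center curves $J$ and $\sigma$ with $|J|\ge\eta$ and $|\sigma|\le\ell$, there are a center curve $\widetilde\sigma$, a homeomorphism $H\colon\sigma\to\widetilde\sigma$, and a continuous injection $\pi\colon\widetilde\sigma\to J$ such that
\[
H(q)\in\Fs(q,R)\ \text{ for }q\in\sigma,\qquad y\in\Fu(\pi(y),r)\ \text{ for }y\in\widetilde\sigma.
\]
In particular, $\Fs(q,R)\cap\Fu(J,r)\ne\emptyset$ for every $q\in M$.
\end{lemma}

\begin{proof}
We may decrease $r$ and replace $J$ by a subcurve. So assume that $|J|=r$ and that, at the scale $r$, the three bundles are almost constant in exponential charts. Let $\Delta$ be the union of the open strong unstable balls of radius $r$ centered at interior points of $J$. These balls are pairwise disjoint. The set $\Delta$ is a $C^1$-disk tangent to $\Ec\oplus\Eu$, and it contains a disk about the midpoint $x$ of $J$ whose radius depends only on $r$. The projection $\pi\colon\Delta\to J$ along the balls is continuous. It is injective on any center curve in $\Delta$, because chords of such a curve are close to $\Ec$, while chords of a ball are close to $\Eu$.

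By transversality there is $r_1>0$, independent of $J$, such that for $p\in B(x,2r_1)$ the ball $\Fs(p,r)$ meets $\Delta$ in exactly one point, which depends continuously on $p$. By minimality there is $R_0$ such that every $q\in M$ is joined to $B(x,r_1)$ by a path of length at most $R_0$ in its strong stable leaf. Take such a path for one point of $\sigma$. If $\ell$ is small in terms of $R_0$ and $r_1$, this path extends to a continuous family of paths in the leaves through all points of $\sigma$, of length at most $R_0+1$ and ending in $B(x,2r_1)$.

This defines a holonomy map $H\colon\sigma\to\Delta$ with $H(q)\in\Fs(q,R)$, where $R=R_0+1+r$. It is continuous, and it is injective because $\sigma$ meets each local strong stable plaque at most once. The arc $\widetilde\sigma=H(\sigma)$ lies in $\Delta$ and in the $C^1$-manifold formed by the strong stable leaves through a slight extension of $\sigma$. These two manifolds are transverse and their intersection is tangent to $\Ec$. Hence $\widetilde\sigma$ is a center curve.
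\end{proof}

\subsection{Expanding segments}
For $a>0$, we call a pair $(z,n)$, with $z\in M$ and $n\ge1$, an \emph{$a$-expanding segment} if
\[
\varphi_{n-k}(f^k(z))\ge a(n-k)\qquad\text{for }0\le k<n.
\]

\begin{lemma}[Shadowing]\label{l.shadow}
For every $a>0$ and every sufficiently small $\beta>0$ there is $\zeta>0$ with the following property. Let $(z_i,n_i)_{i\in\bZ}$ be $a$-expanding segments with $d(f^{n_i}(z_i),z_{i+1})<\zeta$ for all $i$. Put $N_0=0$ and $N_{i+1}=N_i+n_i$. Then there is exactly one point $y$ such that
\[
d(f^{N_i+j}(y),f^j(z_i))\le\beta\qquad\text{for all }i\in\bZ,\ 0\le j<n_i.
\]
Moreover, every segment $(f^{N_i}(y),n_i)$ is $a/2$-expanding.
\end{lemma}

\begin{proof}
Gan's version of Liao's shadowing lemma \cite[Theorem 1.1]{Gan} states the following. Given a continuous invariant splitting $E\oplus F$ and $\tau\in(0,1)$, consider segments $(z,n)$ along which $\|Df|_E\|\le\tau^2m(Df|_F)$, where $m$ is the conorm, and which satisfy
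\[
\prod_{j=0}^{k-1}\|Df|_{E_{f^j(z)}}\|\le\tau^k,\qquad \prod_{j=k}^{n-1}m(Df|_{F_{f^j(z)}})\ge\tau^{k-n}\qquad(0\le k\le n).
\]
Any bi-infinite concatenation of such segments with jumps at most $\zeta$, for $\zeta$ small, is shadowed by an orbit with error at most a constant times $\zeta$.

Take $E=\Es$ and $F=\Ec\oplus\Eu$. Let $|\cdot|$ be the continuous metric that agrees with the given one on each of the three bundles and makes them orthogonal. For this metric $m(Df|_F)=e^{\varphi}$. So $a$-expanding segments satisfy the above conditions, for a smooth metric close to $|\cdot|$ and some $\tau=\tau(a)$. This gives the existence of $y$. The last assertion holds once $\omega(\beta)\le a/2$.

Suppose that $y'\ne y$ also shadows. Write $\exp_{f^j(y)}^{-1}f^j(y')=s_j+u_j\in E\oplus F$, and let $c_j=e^{\varphi(f^j(y))}$ and $m_j=\max\{|s_j|,|u_j|\}>0$. Given $\theta>0$, for $\beta$ small we have
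\[
|s_{j+1}|\le\lambda\min\{1,c_j\}|s_j|+\theta m_j,\qquad |u_{j+1}|\ge c_j|u_j|-\theta m_j.
\]
Take $\theta$ small in terms of $a$, $\lambda$, and $\Phi$. Then $|s_j|\le|u_j|$ implies $|s_{j+1}|\le|u_{j+1}|$ and $|u_{j+1}|\ge e^{-a/4}c_j|u_j|$. So if $|s_j|\le|u_j|$ for some $j$, then $|u_k|$ is unbounded as $k\to+\infty$. Otherwise $|s_{j+1}|\le(\lambda+\theta)|s_j|$ for all $j$, and $|s_k|$ is unbounded as $k\to-\infty$. Both are impossible.
\end{proof}

\begin{lemma}\label{l.Q}
If some ergodic measure $\nu$ has $\chic(\nu)>0$, then there are a periodic point $Q$ and $\chi>0$ such that $\varphi_k(f^{-k}(Q))\ge k\chi$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $a=\chic(\nu)/2$, and take $\beta,\zeta$ from Lemma~\ref{l.shadow}. By the maximal ergodic theorem, the points $x$ with $\varphi_k(f^{-k}(x))\ge ak$ for all $k\ge1$ form a set of positive measure. By recurrence, one of them satisfies $d(f^{-n}(x),x)<\zeta$ for some $n\ge1$. Let $Q$ shadow the periodic repetition of the segment $(f^{-n}(x),n)$. By uniqueness $f^n(Q)=Q$. As $(Q,n)$ is $a/2$-expanding, we can take $\chi=a/2$.
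\end{proof}

\section{From Lyapunov instability to a positive exponent}\label{s.positive}

We begin with the easy direction, which needs no minimality.

\begin{lemma}\label{l.easy}
If $\mu$ is ergodic and $\chic(\mu)>0$, then the center is not Lyapunov stable, and $\mu$-almost every point lies outside $\cS(f)$.
\end{lemma}

\begin{proof}
Take $\delta$ with $\omega(\delta)<\chic(\mu)$, and let $x$ satisfy $\varphi_n(x)/n\to\chic(\mu)$. By \eqref{e.dist}, every center curve through $x$ has a forward iterate longer than $\delta$. This excludes both Lyapunov stability and $x\in\cS(f)$.
\end{proof}

\begin{proposition}\label{p.positive}
If $\Fs$ is minimal and the center is not Lyapunov stable, then some ergodic measure has positive central exponent.
\end{proposition}

\begin{proof}
There is $\delta\in(0,\delta_0]$ such that arbitrarily short center curves have a forward iterate longer than $\delta$. Passing to subcurves, we may assume that this iterate has length exactly $\delta$. Let $\eta=\delta/4$.

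\begin{claim}\label{c.cover}
There is $N\ge1$ such that, for every center curve $J$ of length $\eta/2$, there are a center curve $\sigma$ of length $\eta$ and a continuous injection $p\colon\sigma\to J$ with $f^{-N}(y)\in\Fu(p(y),1)$ for all $y\in\sigma$.
\end{claim}

\begin{proof}
Let $R,\ell$ be given by Lemma~\ref{l.transport} for the lengths $\eta/2$ and $r=1$. Shorter curves need more time to reach length $\delta$. So we can fix a center curve $\sigma_\ast$ and $N\ge1$ with
\[
|\sigma_\ast|\le\ell,\qquad |f^N(\sigma_\ast)|=\delta,\qquad R\lambda^N\le\delta/8.
\]
Given $J$, apply the lemma to $J$ and $\sigma_\ast$ to get $\widetilde\sigma$ and $\pi$. The endpoints of $f^N(\widetilde\sigma)$ are $\delta/8$-close to those of $f^N(\sigma_\ast)$, so their mutual distance is at least $\delta/2-\delta/4=\eta$. Take a subcurve $\sigma\subset f^N(\widetilde\sigma)$ of length $\eta$, and let $p=\pi\circ f^{-N}$.
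\end{proof}

We construct center curves $\sigma_k$ of length $\eta$ and continuous injections $p_k\colon\sigma_k\to\sigma_0$ such that
\begin{equation}\label{e.halving}
|p_k(\sigma_k)|\le2^{-k}\eta,\qquad f^{-kN}(y)\in\Fu\Big(p_k(y),\sum_{i=0}^{k-1}\lambda^{iN}\Big)\quad\text{for }y\in\sigma_k.
\end{equation}
Start with any $\sigma_0$ and with $p_0={\rm id}$. Given $\sigma_k$, cut it into two halves of length $\eta/2$. Their images under $p_k$ are arcs with disjoint interiors, so one of the halves, $J$, satisfies $|p_k(J)|\le2^{-k-1}\eta$. Claim~\ref{c.cover} applied to $J$ provides $\sigma_{k+1}$ and $p$. Then $p_{k+1}=p_k\circ p$ satisfies \eqref{e.halving}.

Fix an integer $b\ge1$ with $2^{-b}e^\Phi\le\lambda$. For $m\ge1$, put $k=bm$ and $n=m+kN$. By \eqref{e.halving}, the curve $f^{-m}(p_k(\sigma_k))$ has length at most $\lambda^m\eta$, and the center curve $f^{-n}(\sigma_k)$ lies within distance $\lambda^m/(1-\lambda)$ of it. So $f^{-n}(\sigma_k)$ has diameter at most $C\lambda^m$, with $C$ independent of $m$. By the choice of $\delta_0$, its length is at most $2C\lambda^m$ for large $m$. Its image under $f^n$ has length $\eta$, so it contains a point $x_m$ with
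\[
\varphi_n(x_m)\ge m|\log\lambda|+\log\frac{\eta}{2C}.
\]
Any accumulation point of the measures $\cE_n(x_m)$ as $m\to\infty$ is invariant and has central exponent at least $|\log\lambda|/(1+bN)>0$. The same bound holds for one of its ergodic components.
\end{proof}

\section{Wide skeletons}\label{s.skeleton}

\subsection{Wide segments}
For $0<\eta\le\delta$, let $W_n(\delta,\eta)$ be the set of points $x$ that lie on some center curve $\sigma$ with
\begin{equation}\label{e.wide}
|f^j(\sigma)|\le\delta\quad\text{for }0\le j\le n,\qquad |f^n(\sigma)|\ge\eta.
\end{equation}
Center curves of bounded length, parametrized by arc length, form a $C^1$-precompact family. Hence $W_n(\delta,\eta)$ is compact and $w_n(\cdot,r)$ is upper semicontinuous. In particular, $\cS(f)$ is a Borel set. It is invariant because $f^{\pm1}$ changes lengths by a bounded factor.

We will twice use the following observation. Suppose that $x\in\sigma$, that $|\sigma|\le\delta$, and that $n$ is the first time with $|f^n(\sigma)|>\delta$. Shrinking $\sigma$ towards $x$ until this iterate has length $\delta$, we see that $x\in W_n(\delta,\delta)$.

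\begin{lemma}\label{l.wide}
If $x\notin\cS(f)$ and $\delta>0$, then there is $\eta>0$ such that $x\in W_n(\delta,\eta)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Suppose first that for every $r\in(0,\delta)$ some center curve through $x$ of length at most $r$ has a forward iterate longer than $\delta$. The first such time $n$ satisfies $x\in W_n(\delta,\delta)$ and $re^{n\Phi}\ge\delta$. So $n\to\infty$ as $r\to0$, and we take $\eta=\delta$.

Otherwise, there is $r>0$ with $w_n(x,r)\le\delta$ for all $n\ge0$. Since $x\notin\cS(f)$, we can take any $\eta$ with $0<\eta<\limsup_n w_n(x,r)$.
\end{proof}

\begin{lemma}\label{l.exclusive}
Every invariant measure $\mu$ satisfies $\mu(\cS(f)\cap\cS(f^{-1}))=0$.
\end{lemma}

\begin{proof}
Otherwise there are a set $A$ of positive measure, $r>0$, and $n_0$ such that $|f^{\pm n}(\sigma)|<r$ for all $n\ge n_0$ and all center curves $\sigma$ of length at most $r$ that meet $A$. Take $x\in A$ and $n\ge n_0$ with $f^n(x)\in A$, and a center curve $\sigma$ through $x$ of length $r$. Then $|f^n(\sigma)|<r$, and therefore $|\sigma|=|f^{-n}(f^n(\sigma))|<r$, a contradiction.
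\end{proof}

\subsection{Skeletons from recurrence of size}
A set is \emph{$(n,\rho)$-separated} if any two of its points are at distance more than $\rho$ at some time $0\le j<n$. The next notion is a variant of the skeletons of \cite{DGR,DGS}.

\begin{definition}[Wide skeletons]\label{d.skeleton}
An ergodic measure $\mu$ \emph{has wide skeletons} if for every $\eps>0$ there is $\rho>0$ with the following property. For every $\delta>0$ there is $\eta>0$ such that, for infinitely many $n$, some $(n,\rho)$-separated set $\fX\subset W_n(\delta,\eta)$ satisfies
\[
\card\fX\ge e^{n(h(\mu)-\eps)},\qquad D(\cE_n(x),\mu)<\eps\quad\text{for all }x\in\fX.
\]
\end{definition}

\begin{lemma}\label{l.BK}
Let $\mu$ be ergodic and $\theta>0$. There are $\rho>0$ and Borel sets $G_1\subset G_2\subset\cdots$, whose union has full measure, such that for all $n\ge k$:
\begin{itemize}
\item every $x\in G_k$ satisfies $D(\cE_n(x),\mu)<\theta$ and $|\varphi_n(x)-n\chic(\mu)|\le\theta n$;
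\item every Borel set $A\subset G_k$ contains an $(n,\rho)$-separated set with at least $\mu(A)e^{n(h(\mu)-\theta)}$ points.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B_n(x,\rho)$ be the closed Bowen ball, and put
\[
g_\rho(x)=\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\rho)).
\]
Since $f(B_{n+1}(x,\rho))\subset B_n(f(x),\rho)$, we have $g_\rho\ge g_\rho\circ f$. So $g_\rho$ is almost everywhere constant. By the Brin--Katok theorem \cite{BK}, this constant tends to $h(\mu)$ as $\rho\to0$. Fix $\rho$ for which it exceeds $h(\mu)-\theta$.

Let $G_k$ consist of the points that satisfy, for all $n\ge k$, the inequalities of the first item and $\mu(B_n(x,\rho))\le e^{-n(h(\mu)-\theta)}$. By the Birkhoff theorem, $\bigcup_k G_k$ has full measure. The Bowen balls centered at a maximal $(n,\rho)$-separated subset of $A$ cover $A$, which gives the second item.
\end{proof}

\begin{proposition}\label{p.skeleton1}
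Every ergodic measure $\mu$ with $\mu(\cS(f))=0$ has wide skeletons.
\end{proposition}

\begin{proof}
Given $\eps$, take $\rho$ and $G_k$ from Lemma~\ref{l.BK} for $\theta=\eps/2$. Let $\delta>0$. By Lemma~\ref{l.wide}, there are $\eta$ and $k$ such that the points of $G_k$ lying in infinitely many of the sets $W_n(\delta,\eta)$ have positive measure. By the Borel--Cantelli lemma,
\[
\sum_n\mu\big(G_k\cap W_n(\delta,\eta)\big)=\infty.
\]
Hence infinitely many terms are at least $e^{-n\eps/2}$. For those $n\ge k$, apply Lemma~\ref{l.BK} to $A=G_k\cap W_n(\delta,\eta)$.
\end{proof}

\subsection{Skeletons from property (SH)}
We first make (SH) uniform.

\begin{lemma}\label{l.SH}
Assume {\rm(SH)}. There is $c>0$ such that for every $r>0$ there is $C>0$ for which every ball $\Fu(x,r)$ contains a point $y$ with $\varphi_k(y)\ge ck-C$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Given $x$, take $y\in\Fu(x,1/4)$ with positive upper central exponent. As $\sum_{j=1}^n\omega(\lambda^j)=o(n)$, there is $n$ with $\lambda^n\le1/2$ and
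\[
\varphi_n(y)>1+\sum_{j=1}^n\omega(\lambda^j).
\]
For $x'$ near $x$, some $y'\in\Fu(x',1/2)$ satisfies the same inequality. The set $f^{-n}(\Fu(f^n(y'),1))$ is contained in $\Fu(x',1)$, and $\varphi_n\ge1$ on it.

By compactness, there is $N$ such that every unit strong unstable ball contains a subset on which $\varphi_n\ge1$ and which $f^n$ maps onto a unit ball, for some $1\le n\le N$. Iterating, we find in every unit ball a point $y$ and times $0=n_0<n_1<\cdots$, with gaps at most $N$, such that $\varphi_{n_j}(y)\ge j$. Thus $\varphi_k(y)\ge k/N-1-N\Phi$ for all $k$, and we take $c=1/N$. For general $r$, note that $f^m(\Fu(x,r))$ contains a unit ball once $\lambda^m\le r$.
\end{proof}

\begin{proposition}\label{p.skeleton2}
If $f$ satisfies {\rm(SH)}, then every ergodic measure $\mu$ with $\chic(\mu)=0$ has wide skeletons.
\end{proposition}

\begin{proof}
Write $h=h(\mu)$, let $c$ be as in Lemma~\ref{l.SH}, and let $\eps>0$. Choose $\theta>0$ so small that $\theta'=13\theta/c$ satisfies $\theta'<1$ and $2\theta+\theta'(1+h)<\eps$. Apply Lemma~\ref{l.BK} to $\theta$, denote the resulting scale by $2\rho$, and fix $k$ with $\mu(G_k)>1/2$. Fix $r\le\min\{\rho/2,\theta\}$ with $\omega(r)\le\theta$, and let $C$ be given by Lemma~\ref{l.SH}. The sets $W_n(\delta,\eta)$ increase with $\delta$, so it suffices to treat $\delta$ with $\omega(\delta)\le\min\{\theta,c/2\}$.

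For large $n$, take an $(n,2\rho)$-separated set $\fX_0\subset G_k$ with at least $\frac12e^{n(h-\theta)}$ points. For $x\in\fX_0$, choose $x'$ such that $f^n(x')\in\Fu(f^n(x),r)$ is a point as in Lemma~\ref{l.SH}. The orbits of $x$ and $x'$ are $r$-close up to time $n$. So the points $x'$ are $(n,\rho)$-separated and, once $\theta n\ge k\Phi$, they satisfy $|\varphi_j(x')|\le2\theta n$ for all $j\le n$.

Let $\sigma$ be a center curve through $x'$ of length $\delta e^{-3\theta n}$. By \eqref{e.dist} and induction, $|f^j(\sigma)|\le\delta$ for $j\le n$, and $|f^n(\sigma)|\ge\delta e^{-6\theta n}$. If the lengths remain at most $\delta$ up to time $n+l$, then \eqref{e.dist} gives
\[
\delta\ge|f^{n+l}(\sigma)|\ge\delta e^{-6\theta n+cl/2-C},
\]
so $l\le(12\theta n+2C)/c$. Hence, for large $n$, the first time $m$ with $|f^m(\sigma)|>\delta$ satisfies $n<m\le(1+\theta')n$. For this time, $x'\in W_m(\delta,\delta)$.

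There are at most $n$ possible values of $m$. One of them is shared by a set $\fX$ of at least $\frac1{2n}e^{n(h-\theta)}$ points $x'$. Since $\theta+\theta'h<\eps$, this number exceeds $e^{m(h-\eps)}$ for large $n$. The set $\fX$ is $(m,\rho)$-separated, and by \eqref{e.emp} its points satisfy $D(\cE_m(x'),\mu)\le\theta'+r+\theta<\eps$. So Definition~\ref{d.skeleton} holds with $\eta=\delta$.
\end{proof}

\section{Construction of the basic sets in Theorem~\ref{t.index}}\label{s.basic}

Throughout this section, $\Fs$ is minimal and some ergodic measure has positive central exponent. We prove the following statement.

\begin{theorem}\label{t.basic}
If almost every ergodic component of an invariant measure $\mu$ has wide skeletons, then $\mu$ is approximated by central expanding basic sets.
\end{theorem}

Theorem~\ref{t.index} follows at once. In case (1), almost every component gives measure zero to $\cS(f)$, and Proposition~\ref{p.skeleton1} applies. In case (2), we use Lemma~\ref{l.easy} and Proposition~\ref{p.skeleton1} for the components with positive exponent, and Proposition~\ref{p.skeleton2} for those with exponent zero.

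\subsection{Loops}
Fix $Q$ and $\chi$ as in Lemma~\ref{l.Q}. An \emph{$(a,\zeta)$-loop} is an $a$-expanding segment $(z,N)$ such that $z$ and $f^N(z)$ lie in the open ball $B(Q,\zeta/2)$. It is essential below that $a$ and $\rho$ do not depend on $\zeta$.

\begin{proposition}\label{p.loops}
Let $\mu$ be an ergodic measure with wide skeletons, and let $\eps>0$. There are $a,\rho>0$ such that for every $\zeta>0$ there are $N\ge1$ and an $(N,\rho)$-separated set $Z$ with the following properties:
\begin{itemize}
\item $\card Z\ge e^{N(h(\mu)-\eps)}$;
\item for every $z\in Z$, the segment $(z,N)$ is an $(a,\zeta)$-loop and $D(\cE_N(z),\mu)<\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Choice of constants.} Write $h=h(\mu)$, and fix $\kappa\in(0,1/2)$ with $\kappa(2h+7)<\eps$. Let $2\rho$ be the scale given by Definition~\ref{d.skeleton} for the precision $\kappa$, and put $a=\kappa\chi/8$. Choose $\delta>0$ with
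\[
\delta\le\min\{\kappa,\rho/6\},\qquad\omega(3\delta)\le\kappa\chi/16,
\]
and let $\eta$ be given by Definition~\ref{d.skeleton}. Let $R$ be given by Lemma~\ref{l.transport} for $\eta$ and $r=\delta$. Fix $t_1$ with $\omega((R+\delta)\lambda^{t_1})\le\chi/2$.

Now let $\zeta>0$. Choose $R_0$ such that every ball $\Fs(q,R_0)$ meets $B(Q,\zeta/2)$, and $t$ such that $\lambda^tR_0\le\delta$. Finally, take a skeleton $\fX\subset W_n(\delta,\eta)$ with $n$ large in terms of all these constants. Put
\[
m=\lceil\kappa n\rceil,\qquad N=t+n+m.
\]
We may assume that $m>t_1$ and $N\le(1+2\kappa)n\le2n$.

\smallskip
\emph{The orbits.} Let $x\in\fX$, and let $\sigma\ni x$ satisfy \eqref{e.wide}. By Lemma~\ref{l.transport} applied to $J=f^n(\sigma)$, there is a point $y$ with
\[
f^n(y)\in\Fu(f^n(\sigma),\delta)\cap\Fs(f^{-m}(Q),R).
\]
Choose $z\in\Fs(f^{-t}(y),R_0)\cap B(Q,\zeta/2)$, so that $f^t(z)\in\Fs(y,\delta)$. For $0\le j\le n$, the point $f^j(y)$ is $\delta$-close to the curve $f^j(\sigma)$, which has length at most $\delta$. Therefore
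\begin{align}
d(f^{t+j}(z),f^j(x))&\le3\delta&&\text{for }0\le j\le n,\label{e.follow}\\
d(f^{t+n+j}(z),f^{j-m}(Q))&\le(R+\delta)\lambda^j&&\text{for }j\ge0.\label{e.wait}
\end{align}
In particular, $f^N(z)\in B(Q,\zeta/2)$ when $n$ is large. Let $Z$ consist of one such point $z$ for each $x\in\fX$.

By \eqref{e.follow} and $6\delta\le\rho$, these points are distinct and $(N,\rho)$-separated. Their number is at least $e^{n(h-\kappa)}\ge e^{N(h-\eps)}$. By \eqref{e.emp},
\[
D(\cE_N(z),\mu)\le2\kappa+3\delta+\kappa<\eps.
\]

\smallskip
\emph{Expansion.} If $t+n+t_1\le k<N$, then \eqref{e.wait} and the choice of $Q$ give
\begin{equation}\label{e.tail}
\varphi_{N-k}(f^k(z))\ge(N-k)\chi/2\ge a(N-k).
\end{equation}
For $0\le i\le n$, apply \eqref{e.dist} to $f^i(\sigma)$. By \eqref{e.wide} we get
\[
\varphi_{n-i}(f^i(x))\ge\log(\eta/\delta)-n\,\omega(\delta).
\]
With \eqref{e.follow}, this yields
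\[
\varphi_{n-i}(f^{t+i}(z))\ge\log(\eta/\delta)-2n\,\omega(3\delta)\ge\log(\eta/\delta)-\kappa\chi n/8.
\]
Now let $0\le k<t+n+t_1$. We use this estimate on the times in $[t,t+n)$, the first inequality of \eqref{e.tail} on the last $m-t_1$ times, and $\varphi\ge-\Phi$ on the at most $t+t_1$ remaining ones. For large $n$ we obtain
\[
\varphi_{N-k}(f^k(z))\ge\frac{(m-t_1)\chi}{2}-\frac{\kappa\chi n}{8}+\log\frac\eta\delta-(t+t_1)\Phi\ge\frac{\kappa\chi n}{4}\ge aN.
\]
So $(z,N)$ is $a$-expanding.
\end{proof}

\subsection{Proof of Theorem~\ref{t.basic}}
Let $\eps>0$. The entropy of $\mu$ is the integral of the entropies of its ergodic components \cite[Theorem 8.4]{Wal}. Sample components independently according to the ergodic decomposition. By the law of large numbers, we find ergodic measures $\mu_1,\dots,\mu_p$ with wide skeletons, not necessarily distinct, such that $\bar\mu=\frac1p\sum_i\mu_i$ satisfies
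\[
D(\bar\mu,\mu)<\eps,\qquad|h(\bar\mu)-h(\mu)|<\eps.
\]
Apply Proposition~\ref{p.loops} to each $\mu_i$, and let $a$ and $\rho$ be the smallest of the constants obtained. Take $\beta\le\min\{\eps,\rho/3\}$ and $\zeta$ as in Lemma~\ref{l.shadow}. For this $\zeta$, the proposition provides sets $Z_i$ of loops of lengths $N_i$.

\smallskip
\emph{A hyperbolic set.} Let $L$ be a large common multiple of the $N_i$, and put $T=pL$. A \emph{word} is a list of $L/N_1$ loops from $Z_1$, followed by $L/N_2$ loops from $Z_2$, and so on. Every word has total length $T$, and there are at least $e^{T(h(\bar\mu)-\eps)}$ words. Keep exactly $K=\lceil e^{T(h(\bar\mu)-\eps)}\rceil$ of them. For $L$ large,
\[
\Big|\frac{\log K}{T}-h(\bar\mu)\Big|\le\eps.
\]
By Lemma~\ref{l.shadow}, every bi-infinite sequence of these words is $\beta$-shadowed by a unique point. This defines a map $\Pi\colon\{1,\dots,K\}^\bZ\to M$. By uniqueness, $\Pi$ is continuous and intertwines the shift with $f^T$. It is injective, since distinct words are more than $\rho>2\beta$ apart at some time.

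Let $Y$ be the image of $\Pi$, and let $\Gamma_0=\bigcup_{j=0}^{T-1}f^j(Y)$. This set is compact, invariant, transitive, and zero-dimensional, and $\htop(f,\Gamma_0)=(\log K)/T$. Every $y\in Y$ satisfies
\[
\varphi_T(y)\ge aT/2,\qquad D(\cE_T(y),\bar\mu)\le\beta+\eps\le2\eps.
\]
The first inequality shows that $\Gamma_0$ is hyperbolic with expanding center. By the second one and the Birkhoff theorem, every ergodic measure on $\Gamma_0$ is within $2\eps$ of $\bar\mu$. By convexity, so is every invariant measure on $\Gamma_0$.

\smallskip
\emph{Local maximality.} Let $\Lambda_k$ be the maximal invariant set in the closed $1/k$-neighborhood of $\Gamma_0$. For large $k$, it is hyperbolic with expanding center. It is therefore expansive, and the entropy is upper semicontinuous on its invariant measures. As $k\to\infty$, invariant measures on $\Lambda_k$ can only accumulate on measures supported on $\Gamma_0$. So we can fix $k$ such that $\htop(f,\Lambda_k)<\htop(f,\Gamma_0)+\eps$ and all invariant measures on $\Lambda_k$ are within $3\eps$ of $\bar\mu$.

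By a theorem of Anosov \cite{Ano}, every neighborhood of a zero-dimensional hyperbolic set contains a locally maximal hyperbolic set that contains it. Take such a set between $\Gamma_0$ and $\Lambda_k$. One basic set $\Gamma$ of its spectral decomposition contains the transitive set $\Gamma_0$. This $\Gamma$ is central expanding, it satisfies $|\htop(f,\Gamma)-h(\mu)|<3\eps$, and all its invariant measures are within $4\eps$ of $\mu$. As $\eps$ is arbitrary, the theorem follows. \qed

\section{The dichotomy: Proofs of Theorem~\ref{t.dichotomy} and Corollary~\ref{c.entropy}}\label{s.dichotomy}

\subsection{Proof of Theorem~\ref{t.dichotomy}}
If the center is topologically neutral, then Lemma~\ref{l.easy}, applied to $f$ and $f^{-1}$, shows that no ergodic measure is hyperbolic. So there are no basic sets: (a) holds and (b) fails.

Suppose that the center is not topologically neutral, and let $\mu$ be ergodic. We claim that for some $g\in\{f,f^{-1}\}$ the center of $g$ is not Lyapunov stable and $\mu(\cS(g))=0$.

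If $\mu(\cS(f))=1$, take $g=f^{-1}$. Indeed, $\mu(\cS(g))=0$ by Lemma~\ref{l.exclusive}. Moreover, some center curve $\sigma$ satisfies $|f^n(\sigma)|\to0$. The arbitrarily short curves $f^n(\sigma)$ are mapped onto $\sigma$ by iterates of $g$, so the center of $g$ is not Lyapunov stable. Symmetrically, if $\mu(\cS(f^{-1}))=1$, take $g=f$. In the remaining case both sets have measure zero, and we take for $g$ one of the two maps whose center is not Lyapunov stable.

By (H2), the strong stable foliation of $g$ is minimal. By Proposition~\ref{p.positive}, $g$ has an ergodic measure with positive central exponent. So case (1) of Theorem~\ref{t.index} applies to $g$ and $\mu$, which proves (b). \qed

\subsection{Proof of Corollary~\ref{c.entropy}}
Maps satisfying (H1) are $C^1$-away from homoclinic tangencies. By \cite{LVY}, they are entropy expansive and the topological entropy is upper semicontinuous at them. So for continuity it suffices to prove lower semicontinuity.

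In case (b), the variational principle shows that $\htop(f)$ is the supremum of the entropies of basic sets. A basic set $\Gamma$ persists under perturbation with the same entropy, contains periodic orbits, and carries ergodic measures of every entropy in $[0,\htop(f,\Gamma)]$. All the assertions follow.

Consider case (a). We first show that for every $r>0$ there is $t$ with the following property: for all $q,x\in M$ and $s\ge t$, there is
\begin{equation}\label{e.spec}
y\in\Fu(q,r)\quad\text{with}\quad d(f^{s+j}(y),f^j(x))\le r\quad\text{for all }j\ge0.
\end{equation}
Choose $\eta$ such that center curves of length $\eta$ have all forward iterates of length at most $r/2$. Let $J$ be such a curve through $x$. Lemma~\ref{l.transport} for $f^{-1}$ gives $R$, depending only on $r$, such that $\Fu(f^s(q),R)$ meets $\Fs(J,r/2)$. Take $t$ with $\lambda^tR\le r$, and let $f^s(y)$ be a point of intersection. This proves \eqref{e.spec}.

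Given finitely many orbit segments and gaps of length at least $t$, apply \eqref{e.spec} successively, taking for $q$ the endpoint of the orbit built so far. Each correction lies in a strong unstable leaf, so it contracts in the past. The final orbit follows all the segments with error at most $r+r/(1-\lambda)$. Thus $f$ has the specification property, without periodicity of the tracing point. By \cite{Sun}, an asymptotically entropy expansive map with the weaker approximate product property has ergodic measures of every entropy in $[0,\htop(f))$.

Finally, given $\rho>0$, put $\lambda'=(1+\lambda)/2$, choose $r$ with $2r+2r/(1-\lambda')\le\rho/4$, and take $t$ as above. Let $\fX$ be an $(n,\rho)$-separated set for $f$. Local strong unstable manifolds depend continuously on the point and on the map. So for all $g$ sufficiently $C^1$-close to $f$, all $q\in M$, and all $x\in\fX$, there is $y\in\Fu_g(q,2r)$ with $d(g^{t+j}(y),f^j(x))\le2r$ for $0\le j<n$. We may also assume that $g^{-1}$ contracts $\Fu_g$ by the factor $\lambda'$.

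By the same induction, every finite sequence of segments $(x,n)$ with $x\in\fX$, separated by gaps $t$, is followed by an orbit of $g$ with error at most $\rho/4$. Different sequences give $\rho/2$-separated orbits. Hence
\[
\htop(g)\ge\frac{\log\card\fX}{n+t}.
\]
Since $t$ does not depend on $n$, the right-hand side can be made arbitrarily close to $\htop(f)$, or larger, by choosing first $\rho$ and then $n$ and $\fX$. \qed

\section{A measure with no expanding approximation:\\ Proof of Theorem~\ref{t.example}}\label{s.example}

Thompson's group $\mathsf T$ consists of the orientation preserving piecewise affine homeomorphisms of $\mathbb S^1=\mathbb R/\bZ$ that preserve the dyadic rationals, have finitely many break points, all dyadic, and have slopes that are powers of $2$. It is finitely generated \cite{CFP}. By Ghys and Sergiescu \cite{GS}, there is a homeomorphism $H$ such that $H\mathsf TH^{-1}$ consists of $C^\infty$-diffeomorphisms. That smooth actions of $\mathsf T$ have non-expandable points is known from \cite{DKN}, and $\mathsf T$ has been used to build skew-products in \cite{BC}.

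Choose a symmetric generating set $g_1,\dots,g_k$ of $\mathsf T$ such that:
\begin{itemize}
\item $g_1(x)=x/2$ on some interval $[-2r,2r]$;
\item $g_2$ and $g_3$ map $I=[0,1/2]$ onto disjoint subintervals of $I$.
\end{itemize}
Put $f_i=Hg_iH^{-1}$. The skew-product $F$ is conjugate, by ${\rm id}\times H$, to the skew-product $G$ with fiber maps $g_i$.

Both semigroups in item 1 are equal to $H\mathsf TH^{-1}$. As $\mathsf T$ contains the dyadic rotations, they act minimally.

The $2^n$ compositions of length $n$ of $f_2$ and $f_3$ map $H(I)$ onto disjoint subarcs of $H(I)$. So one of them has derivative at most $2^{-n}$ at some point. Passing to a limit of empirical measures and then to an ergodic component, we get an ergodic measure with negative fiber exponent. The inverse compositions give one with positive fiber exponent. This proves item 2.

For item 3, let $p=H(0)$, and let $\mu$ be the Dirac measure at the fixed point $(1^\bZ,p)$. Some $g\in\mathsf T$ is the identity on a left neighborhood of $0$ and equals $g_1$ on a right neighborhood. Since $HgH^{-1}$ is differentiable at $p$, we get $f_1'(p)=1$. So $\mu$ has exponent zero.

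Let $L\ge2$ be a common Lipschitz constant of the $g_i$, and let
\[
U=\{\xi\colon\xi_0=1\}\times(-r,r).
\]
Define $\psi=-\log2$ on $U$ and $\psi=\log L$ elsewhere. Every arc $J\ni x$ with $|J|\le r$ satisfies
\begin{equation}\label{e.PL}
|g_{\xi_0}(J)|\le e^{\psi(\xi,x)}|J|.
\end{equation}
The measures $\nu$ with
\[
\nu\big(({\rm id}\times H)(U)\big)>\frac{\log L}{\log(2L)}
\]
form a weak$\ast$ neighborhood of $\mu$. Let $\nu$ be an $F$-ergodic measure in this neighborhood. The corresponding $G$-ergodic measure gives $\psi$ a negative integral. So at almost every point, the Birkhoff sums of $\psi$ are bounded above and tend to $-\infty$. By \eqref{e.PL} and induction, a short fiber arc about such a point has forward iterates whose lengths tend to zero.

This property is preserved by the conjugacy, so it also holds for $F$ at $\nu$-almost every point. By the distortion estimate used in Lemma~\ref{l.easy}, it is incompatible with a positive fiber exponent. Hence no ergodic measure in this neighborhood of $\mu$ has positive fiber exponent. \qed

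\end{document}
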